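# Chiral crystal and superconducting ground states of (2+1)-dimensional four-fermion theory at nonzero chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (2+1)-dimensional four-fermion model with chiral and superconducting channels is studied at leading order in the large-$N$ expansion, with both condensates allowed to be arbitrary periodic functions of the two spatial coordinates. We prove that at strong chiral and weak superconducting coupling the renormalized model has an inhomogeneous phase, both at $T=0$ and at small $T>0$: a two-dimensional lattice of fermion bags has a lower thermodynamic potential than every homogeneous state. This includes the pure Gross–Neveu model, for which earlier studies found no such phase after removal of the cutoff. In that model one-dimensional modulations are shown never to be favored. We also prove that, for any couplings and any temperature, the homogeneous superconductor is the global minimum once the chemical potential satisfies an explicit inequality. At $T=0$ and weak chiral coupling the same holds at arbitrarily small chemical potential.

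## I. Introduction

Four-fermion theories of the Gross–Neveu (GN) type [1] are standard models of dense relativistic matter. In 2+1 dimensions they are renormalizable in the $1/N$ expansion [2], and they also describe planar systems with Dirac quasiparticles. Klimenko, Zhokhov and Zhukovsky [3] carried the model of Chodos et al. [4], in which chiral and Cooper pairing compete, over to 2+1 dimensions. They found that a large enough chemical potential $\mu$ produces superconductivity for all couplings and temperatures, and that at $T=0$ and weak chiral coupling any $\mu>0$ suffices. At $T=0$ and strong chiral coupling they found a direct transition from the vacuum to the superconductor. Their analysis assumes constant condensates and is partly numerical.

In 1+1 dimensions this assumption is known to fail, since the dense GN model forms a crystal [5]. In 2+1 dimensions the evidence has pointed the other way. Urlichs [6] found stripe solutions that are only degenerate with the homogeneous ones, and suggested that other geometries might do better. Narayanan [7] found no inhomogeneous phase. Buballa, Kurth, Wagner and Winstel [8] combined a stability analysis with numerical minimization over one-dimensional modulations, and found that the inhomogeneous region disappears when the cutoff is removed. Pannullo and Winstel [9] extended the stability analysis to a large class of models, with the same outcome.

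In this paper we remove the assumption of constant condensates. In terms of the renormalized couplings $g_1,g_2$ of Ref. [3], the results are the following.

**(A)** Let $g_1<0$ and $m=1/|g_1|$. Let $0<g_2\le0.4|g_1|$, or let the superconducting channel be absent. Denote by $\mu_c$ the critical chemical potential of the homogeneous analysis. Then $\mu_c>0.998m$, and no homogeneous state is the ground state in a neighborhood of the segment $T=0$, $0.998m\le\mu\le\mu_c$.

**(B)** In the GN model, at any $\mu$ and $T$, no condensate depending on a single coordinate is better than the best constant one.

**(C)** For all $g_1,g_2,T$, the homogeneous superconductor is the unique global minimum, up to a constant phase, at sufficiently large $\mu$. At $T=0$ and $g_1>0$ this also holds for $0<\mu\le1/(8g_1)$.

Two ideas come from other fields. Behind (A) is the observation of Lieb and Thirring [10] that in two dimensions a single bound state can beat the semiclassical estimate for a sum of Schrödinger eigenvalues. Periodic potentials in that problem were studied by Frank, Gontier and Lewin [11]. Behind (C) is Lehmann's use of a determinant inequality to identify the BCS state as a global minimum when only the pairing channel is present [12] (see also [13]). Here the competing chiral channel may be the stronger one, so we need an inequality with a remainder.

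Section II introduces the model. In Sec. III its thermodynamic potential (TDP) is renormalized and bounded from below. Section IV treats $T=0$ and Sec. V treats arbitrary temperature. Technical steps are collected in three Appendices.

## II. The model and its thermodynamic potential

With auxiliary fields $\sigma$ (real) and $\Delta$ (complex), the Lagrangian of Ref. [3] is

$$
{\cal L}=-\frac{N\sigma^2}{4G_1}-\frac{N|\Delta|^2}{4G_2}+\sum_{k=1}^N\Big[\bar\psi_k(i\gamma^\nu\partial_\nu+\mu\gamma^0-\sigma)\psi_k-\frac{\Delta^*}{2}\psi_k^TC\psi_k-\frac{\Delta}{2}\bar\psi_kC\bar\psi_k^T\Big].\tag{1}
$$

Here $\mu\ge0$, $C=\gamma^2$ and $\gamma^\nu={\rm diag}(\tilde\gamma^\nu,-\tilde\gamma^\nu)$, where $\tilde\gamma^\nu=(s_3,is_1,is_2)$ and $s_j$ are the Pauli matrices. The GN model is the case $G_2=0$, in which $\Delta\equiv0$.

We consider all smooth static fields that are periodic with respect to some lattice in the plane. The lattice is arbitrary. A bar denotes the average over a cell, Tr is the trace per unit area, $x_+=\max(x,0)$, and $\int_p=\int d^2p/(2\pi)^2$.

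Put $\alpha_j=\gamma^0\gamma^j$ and $\vec p=-i\nabla$, and let $\tau_j$ be Pauli matrices acting on the doublet $(\psi,C^{-1}\psi^*)$. Since $C^{-1}(\gamma^\nu)^TC=-\gamma^\nu$, the Hamiltonian of this doublet is

$$
{\cal H}=\tau_3(\vec\alpha\cdot\vec p-\mu)+\gamma^0\sigma+\hat\Delta,\qquad \hat\Delta=\tau_1{\rm Re}\,\Delta-\tau_2{\rm Im}\,\Delta .\tag{2}
$$

Its square is

$$
{\cal H}^2=(\vec\alpha\cdot\vec p-\mu)^2+\sigma^2+|\Delta|^2+Y,\qquad
Y=-i\tau_3\alpha_j\partial_j(\gamma^0\sigma+\hat\Delta)-2\mu\sigma\tau_3\gamma^0+2\sigma\gamma^0\hat\Delta .\tag{3}
$$

The term $Y$ is a bounded matrix function with zero trace over the $\tau$ indices. For constant $\sigma=M$ and real constant $\Delta$, the eigenvalues of ${\cal H}^2$ are those of Ref. [3],

$$
({\cal E}^\pm)^2=p^2+M^2+\mu^2+\Delta^2\pm2\sqrt{M^2\Delta^2+\mu^2(p^2+M^2)},
$$

each of multiplicity four.

At leading order in $1/N$, the TDP per flavor and per unit area is

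$$
\Omega^{un}=\frac{\overline{\sigma^2}}{4G_1}+\frac{\overline{|\Delta|^2}}{4G_2}-\frac T4\sum_n{\rm Tr}\ln(\omega_n^2+{\cal H}^2),\qquad\omega_n=\pi T(2n+1).\tag{4}
$$

At $T=0$, $T\sum_n$ stands for $\int d\omega/2\pi$. The ground state is found by minimizing the TDP over the fields.

## III. The renormalization procedure

We regularize (4) by a proper-time cutoff,

$$
\Omega^{reg}=\frac{\overline{\sigma^2}}{4G_1}+\frac{\overline{|\Delta|^2}}{4G_2}+\frac T4\sum_n\int_{\Lambda^{-2}}^\infty\frac{dt}{t}\,e^{-t\omega_n^2}\,{\rm Tr}\,e^{-t{\cal H}^2},\qquad
\frac1{4G_i}=\frac{\Lambda}{2\pi^{3/2}}+\frac1{2\pi g_i}.\tag{5}
$$

The renormalized TDP $\Omega[\sigma,\Delta]$ is the limit of (5) as $\Lambda\to\infty$ at fixed $g_{1,2}$. A field-independent constant is subtracted so that $\Omega[0,0]$ is the TDP of the free gas. Appendix A shows that the limit exists and has the following three properties.

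**Constant fields.** For constant fields $\Omega$ equals the renormalized TDP $\Omega(M,\Delta)$ of Ref. [3], with the same $g_1$ and $g_2$. In particular, $F(d)\equiv\Omega(0,d)$ obeys $F'(d)=d\,f(d)/\pi$, where [3]

$$
f(d)=\frac1{g_2}+2T\ln\Big(2\cosh\frac{\sqrt{\mu^2+d^2}}{2T}\Big)-\mu\int_0^\mu\tanh\Big(\frac{\sqrt{\xi^2+d^2}}{2T}\Big)\frac{d\xi}{\sqrt{\xi^2+d^2}} .\tag{6}
$$

The function $f$ is strictly increasing, and

$$
f(d)\ge \frac1{g_2}+\sqrt{\mu^2+d^2}-\frac{\mu^2}{d}.\tag{7}
$$

Hence $F$ has a unique minimum point $\Delta_0\ge0$. Either $f(\Delta_0)=0$, or $\Delta_0=0$ and $f(0)>0$. We put $S_0=\sqrt{\mu^2+\Delta_0^2}$. At $T=0$ and $\mu>0$ one always has $\Delta_0>0$, and the gap equation is

$$
\frac1{g_2}=\mu\,{\rm artanh}\frac{\mu}{S_0}-S_0=\mu\,{\rm arsinh}\frac{\mu}{\Delta_0}-S_0 .\tag{8}
$$

**Fields with $\Delta=0$.** Let $H=\vec\alpha\cdot\vec p+\gamma^0\sigma$. Then

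$$
\Omega[\sigma,0]=V[\sigma]-\frac T2\sum_\pm{\rm Tr}\ln\big(1+e^{-(|H|\pm\mu)/T}\big)\le V[\sigma]-\frac12{\rm Tr}\,(\mu-|H|)_+ ,\tag{9}
$$

with equality at $T=0$. The vacuum energy is

$$
V[\sigma]=\frac{\overline{\sigma^2}}{2\pi g_1}+\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\Big[{\rm Tr}\,e^{-tH^2}-\frac1{\pi t}+\frac{\overline{\sigma^2}}{\pi}\Big].\tag{10}
$$

This integral converges absolutely. A Pauli–Villars regulator, as used in [8], inserts a factor $1-e^{-t\Lambda^2}$ in it and so leads to the same limit.

**General fields.** Fix a constant $d\ge0$, with $d>0$ if $T=0$. Define

$$
B=(\vec\alpha\cdot\vec p-\mu)^2+d^2,\quad A_n=\omega_n^2+B,\quad K_n=A_n^{-1/2}({\cal H}^2-B)A_n^{-1/2},\quad \kappa=\frac1{g_2}-\frac1{g_1}.
$$

Then

$$
\Omega[\sigma,\Delta]=F(d)+\frac{f(d)}{2\pi}\big(\overline{\sigma^2}+\overline{|\Delta|^2}-d^2\big)-\frac{\kappa}{2\pi}\overline{\sigma^2}+{\cal R},\qquad
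{\cal R}=\frac T4\sum_n{\rm Tr}\,[K_n-\ln(1+K_n)].\tag{11}
$$

Two lower bounds follow from (11). First, since ${\cal R}\ge0$,

$$
\Omega[\sigma,\Delta]\ge F(d)-\frac{\kappa}{2\pi}\overline{\sigma^2}\qquad\text{for}\quad d^2=\overline{\sigma^2}+\overline{|\Delta|^2}.\tag{12}
$$

By (7), $F(d)$ grows like $d^3$, so the TDP is bounded below.

Second, let $\sigma=\sum_{\vec q}\sigma_{\vec q}\,e^{i\vec q\cdot\vec x}$. Appendix B shows that ${\cal R}\ge\sum_{\vec q}D(q)|\sigma_{\vec q}|^2$, where

$$
D(q)=\frac T4\sum_n\int_p\sum_{s,s'=\pm1}(1-ss'\cos\theta)\,[r_s(p)-r_{s'}(p')]^2,\qquad r_s(p)=\big[\omega_n^2+d^2+(sp-\mu)^2\big]^{-1/2}.\tag{13}
$$

Here $\vec p\,'=\vec p+\vec q$, and $\theta$ is the angle between $\vec p$ and $\vec p\,'$. Now let $\mu>0$ and choose $d=\Delta_0$. The second term of (11) is then nonnegative, and

$$
\Omega[\sigma,\Delta]-\Omega(0,\Delta_0)\ge\sum_{\vec q}\Big[D(q)-\frac\kappa{2\pi}\Big]|\sigma_{\vec q}|^2 .\tag{14}
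$$

So $(0,\Delta_0)$ is the global minimum whenever

$$
2\pi D(q)>\kappa\quad\text{for all }q .\tag{15}
$$

Under this condition the minimum is unique up to a constant phase of $\Delta$ (see Appendix B).

## IV. Phase structure of the model at $T=0$

### A. Constant condensates

We first need the exact minimum over constant fields, including those with both $M$ and $\Delta$ nonzero. Let $M,\Delta\ge0$, $\mu>0$, $S=\sqrt{\mu^2+\Delta^2}$ and $y=\max(M,S)$. In the closed expression for the TDP in Sec. III of Ref. [3], the argument of the logarithm reduces to $(y+\mu)/(y-\mu)$. That expression then becomes

$$
2\pi\,\Omega(M,\Delta)=\frac{M^2}{g_1}+\frac{\Delta^2}{g_2}+(M^2+\Delta^2)\,y-\frac{y^3}{3}+\frac{(M^2-\mu^2)\Delta^2}{\mu}\,{\rm artanh}\frac\mu y .\tag{16}
$$

Let $g_1=-1/m<0$ and $g_2>0$. For $M\ge S$ all terms containing $\Delta$ are nonnegative, so

$$
\Omega\ge-\frac{mM^2}{2\pi}+\frac{M^3}{3\pi}\ge-\frac{m^3}{6\pi}.
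$$

For $M\le S$ the function (16) is affine in $M^2$ at fixed $\Delta$. Its minimum is therefore at $M=S$, which has just been covered, or at $M=0$. On the axis $M=0$, Eq. (8) gives the minimum value $-S_0^3/6\pi$.

The right-hand side of (8) decreases with $S_0$. Thus $S_0\le m$ exactly when $\mu\le\mu_c$, where

$$
\mu_c\,{\rm artanh}\frac{\mu_c}{m}=m+\frac1{g_2}.\tag{17}
$$

Consequently

$$
\min_{M,\Delta}\Omega(M,\Delta)=\Omega(m,0)=-\frac{m^3}{6\pi}\qquad\text{for }\mu\le\mu_c .\tag{18}
$$

In the GN model the same argument gives (18) with $\mu_c=m$. At $g_2=0.5|g_1|$, Eq. (17) reproduces the value $\mu_c\approx0.995m$ of Ref. [3]. For $0<g_2\le0.4|g_1|$ we have $\mu_c>0.998m$, because $0.998\,{\rm artanh}\,0.998=0.499\ln999<3.5$.

### B. The case $g_1<0$: a crystal of fermion bags

We now construct a periodic field whose TDP is lower than (18). In this subsection $m=1$.

The following nonrelativistic estimate only motivates the trial field. A broad, shallow dip $\sigma=1-v$ costs the vacuum energy $\int v^2/2\pi$. Put two fermions per flavor in a normalized orbital $\phi$ and optimize over $v$. This gives $v=2\pi\phi^2$ and the energy

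$$
2+\int d^2x\,\big(|\nabla\phi|^2-2\pi\phi^4\big).
$$

For a uniform Fermi gas the kinetic and attractive terms cancel exactly. For a single orbital, however, the ratio $\int|\nabla\phi|^2\big/\int\phi^4$ can be as small as about $5.85<2\pi$ [10, 14]. This suggests binding, which we now prove in the full relativistic theory.

**The vacuum energy.** We have $H^2=p^2+\sigma^2-i\alpha_j\gamma^0\partial_j\sigma$. The matrix potential in this operator has the eigenvalues $w_\pm=\sigma^2\pm|\nabla\sigma|$, each twice. Apply the Golden–Thompson inequality ${\rm tr}\,e^{X+X'}\le{\rm tr}\,(e^Xe^{X'})$ [15] at each Bloch momentum and integrate over the Brillouin zone. The result is

$$
{\rm Tr}\,e^{-tH^2}\le\frac1{2\pi t}\,\overline{\big(e^{-tw_+}+e^{-tw_-}\big)} .
$$

For $w\ge0$ one has $\int_0^\infty t^{-5/2}(e^{-tw}-1+tw)\,dt=\frac43\sqrt\pi\,w^{3/2}$. Hence, if $|\nabla\sigma|\le\sigma^2$ everywhere, Eq. (10) gives

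$$
V[\sigma]\le\frac1{6\pi}\,\overline{\big(w_+^{3/2}+w_-^{3/2}-3\sigma^2\big)} .\tag{19}
$$

The Taylor coefficients of $(1+x)^{3/2}+(1-x)^{3/2}$ are nonnegative. Those of order four and higher sum to $2\sqrt2-\frac{11}4<\frac3{32}$. So for $|x|\le1$ this function is at most $2+\frac34x^2(1+x^2/8)$. Write $\sigma=1-v>0$ and $x_0=\sup|\nabla\sigma|/\sigma^2\le1$, and let $\Sigma$ be the area of a cell. Then (19) yields

$$
V[\sigma]\le-\frac1{6\pi}+\frac{{\cal V}}{\Sigma},\qquad
{\cal V}=\int_{\rm cell}d^2x\Big[\frac{v^2}{2\pi}-\frac{v^3}{3\pi}+\Big(1+\frac{x_0^2}8\Big)\frac{|\nabla v|^2}{8\pi(1-v)}\Big].\tag{20}
$$

**The valence fermions.** In our representation $H=h[\sigma]\oplus h[-\sigma]$, where

$$
h[\sigma]=\begin{pmatrix}\sigma&\partial_1-i\partial_2\\-\partial_1-i\partial_2&-\sigma\end{pmatrix},\qquad h[-\sigma]=-s_3\,h[\sigma]\,s_3 .
$$

Let $\sigma,\phi,\chi$ be real radial functions and let $\varphi$ be the polar angle. In the first block take the spinors $(\phi,\chi e^{i\varphi})$ and $(\chi e^{-i\varphi},\phi)$. In the second block take their images under $s_3$. These four spinors are mutually orthogonal, and each satisfies $\|H\Psi\|=\varepsilon\|\Psi\|$, where

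$$
\varepsilon^2=\frac{\int d^2x\,\big[(\sigma\phi+\chi'+\chi/r)^2+(\phi'+\sigma\chi)^2\big]}{\int d^2x\,(\phi^2+\chi^2)} .\tag{21}
$$

Suppose that $v,\phi,\chi$ are supported in a disk, and place disjoint copies of this disk on a lattice. The normalized spinors of all the disks form an orthonormal family, with four members per cell. Each member obeys

$$
\langle\Psi,(\mu-|H|)_+\Psi\rangle\ge\mu-\langle\Psi,|H|\Psi\rangle\ge\mu-\varepsilon .
$$

Since $(\mu-|H|)_+$ is a positive operator, ${\rm Tr}\,(\mu-|H|)_+\ge4(\mu-\varepsilon)/\Sigma$. By (9) and (20), at all $\mu$ and $T$,

$$
\Omega[\sigma,0]\le-\frac1{6\pi}+\frac{{\cal V}+2\varepsilon-2\mu}{\Sigma}.\tag{22}
$$

**The trial functions.** First consider one bag in the whole plane,

$$
u=\frac1{1+r^2/R^2},\qquad v=v_0u^4,\qquad\phi=u^2,\qquad\chi=c\,\frac rR\,u^3 .\tag{23}
$$

We have $d^2x=\pi R^2du/u^2$ and $r^2/R^2=(1-u)/u$. Moreover,

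$$
\chi'+\frac\chi r=\frac cR(6u^4-4u^3),\qquad\phi'=-\frac{4r}{R^2}u^3,\qquad|\nabla v|^2=\frac{64v_0^2}{R^2}(1-u)u^9 .
$$

The integrals in (21) are therefore integrals of polynomials over $0<u<1$, and

$$
\varepsilon^2=1+\frac{\displaystyle-\frac{2v_0}7+\frac{v_0^2}{11}+\frac4{5R^2}-\frac{2v_0c}{9R}+c^2\Big(\frac{12}{35R^2}-\frac{v_0}{36}+\frac{v_0^2}{156}\Big)}{\displaystyle\frac13+\frac{c^2}{20}} .\tag{24}
$$

For $v_0\le\frac14$ we may use $1/(1-v)\le1+v+\frac43v^2$ in (20). This gives

$$
{\cal V}\le R^2\Big(\frac{v_0^2}{14}-\frac{v_0^3}{33}\Big)+8v_0^2\Big(1+\frac{x_0^2}8\Big)\Big(\frac1{72}+\frac{v_0}{156}+\frac{v_0^2}{204}\Big).\tag{25}
$$

Binding is already visible for $c=0$, $v_0=6/R^2$ and large $R$:

$$
{\cal V}+2\varepsilon\le2+\Big(\frac{18}{7}-\frac{96}{35}\Big)\frac1{R^2}+O(R^{-4})=2-\frac{6}{35R^2}+O(R^{-4}).\tag{26}
$$

For an explicit bound take $v_0=\frac14$, $R=5$ and $c=\frac9{20}$. The numerator in (24) is

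$$
-\frac1{14}+\frac1{176}+\frac4{125}-\frac1{200}+\frac{81}{400}\Big(\frac{12}{875}-\frac1{144}+\frac1{2496}\Big)<-0.037294,
$$

and the denominator is less than $0.343459$. Hence $\varepsilon^2<0.891417$ and $\varepsilon<0.94415$.

Since $(1-u)u^9<0.039$ and $\sigma\ge\frac34$, we have $x_0^2<0.16\cdot0.039\cdot(4/3)^4<0.02$. Then (25) gives

$$
{\cal V}\le25\Big(\frac1{224}-\frac1{2112}\Big)+\frac{1.0025}{2}\Big(\frac1{72}+\frac1{624}+\frac1{3264}\Big)<0.10769 .
$$

Altogether,

$$
{\cal V}+2\varepsilon<1.99599<2\times0.998 .\tag{27}
$$

Now multiply $v,\phi,\chi$ by $\zeta(r/r_0)$, where $0\le\zeta\le1$ is smooth, has compact support and equals one near the origin. As $r_0\to\infty$, the quantities $x_0$, ${\cal V}$ and $\varepsilon$ tend to their values for (23). So (27) holds for some finite $r_0$. Let $\sigma_*$ be a lattice of disjoint copies of this truncated bag. Restoring $m$, we obtain from (22)

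$$
\Omega[\sigma_*,0]<-\frac{m^3}{6\pi}-\frac{2(\mu-0.998m)}{\Sigma}\qquad\text{for all }\mu\ge0,\ T\ge0 .\tag{28}
$$

Compare this with (18). At $T=0$ and $0.998m\le\mu\le\mu_c$, the crystal $\sigma_*$ has a strictly lower TDP than every constant configuration. By Sec. IV A, this interval has positive length in the GN model and for $0<g_2\le0.4|g_1|$.

There is no conflict with the stability analyses [8, 9]. If $\mu<m$ and $|\sigma-m|\le m-\mu$ everywhere, then $|H|\ge\mu$, and at $T=0$ Eq. (9) gives $\Omega[\sigma,0]=V[\sigma]$. By (12) at $\mu=T=0$, we have $V[\sigma]\ge-m^3/6\pi$. The vacuum is thus stable against small modulations of $\sigma$, even where it is not the ground state.

### C. The case $g_1>0$: Cooper pairing at small $\mu$

We now verify (15) for $0<\mu\le1/(8g_1)$ and arbitrary $g_2$. In this subsection we use units with $\mu=1$.

Let $E_s=\sqrt{(sp-1)^2+\Delta_0^2}$. Since $\int r_s^2\,d\omega/2\pi=1/(2E_s)$, the triangle inequality in $L^2(d\omega)$ gives

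$$
D(q)\ge\frac18\int_p\sum_{s,s'}(1-ss'\cos\theta)\big[E_s(p)^{-1/2}-E_{s'}(p')^{-1/2}\big]^2 .
$$

The map $x\mapsto(x-\sqrt2)_+$ does not increase distances. It sends $E_-^{-1/2}$ to zero, and it sends $E_+^{-1/2}$ to a function $\eta$ of $\xi=p-1$. This function is even, vanishes for $|\xi|\ge\frac12$, and obeys $\eta\le|\xi|^{-1/2}$. With $\xi'=p'-1$ we obtain

$$
2\pi D(q)\ge\int_0^{1/2}\eta^2\,d\xi-\frac\pi2\int_p(1-\cos\theta)\,\eta(\xi)\,\eta(\xi') .\tag{29}
$$

In the first term use $\eta^2\ge E_+^{-1}-2\sqrt2\,|\xi|^{-1/2}$, the inequality ${\rm arsinh}(x/2)\ge{\rm arsinh}\,x-\ln2$, and the gap equation (8):

$$
\int_0^{1/2}\eta^2d\xi\ge{\rm arsinh}\frac1{2\Delta_0}-4\ge\frac1{g_2}+S_0-\ln2-4>\frac1{g_2}-3.7 .
$$

The second term vanishes at $q=0$. For $q>0$ we use $d^2p=2\,dp\,dp'/\sin\theta$, which turns it into

$$
\frac1{4\pi}\int d\xi\,d\xi'\,\tan\frac\theta2\;\eta(\xi)\,\eta(\xi').
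$$

In the integration region $q\le p+p'\le3$, so $z=\xi+\xi'+2-q$ lies between 0 and 3, and

$$
\tan^2\frac\theta2=\frac{q^2-(p-p')^2}{(p+p')^2-q^2}\le\frac{q}{2z}\le\frac3{2z}.
$$

Young's convolution inequality, with all three exponents equal to $3/2$, bounds this term by

$$
\frac1{4\pi}\sqrt{\frac32}\,\Big(\int_{-1/2}^{1/2}|\xi|^{-3/4}d\xi\Big)^{4/3}\Big(\int_0^3z^{-3/4}dz\Big)^{2/3}=\frac8\pi\sqrt{\frac32}\;3^{1/6}<3.8 .
$$

Restoring $\mu$, we find

$$
2\pi D(q)>\frac1{g_2}-7.5\,\mu .\tag{30}
$$

This implies (15) when $8\mu\le1/g_1$. So at $T=0$, $g_1>0$ and $0<\mu\le1/(8g_1)$, the homogeneous superconductor is the global minimum, however weak the superconducting coupling is.

## V. Finite temperature

**The crystal.** The TDP of constant fields is continuous in $(M,\Delta,\mu,T)$ for $T\ge0$. By (7) and (12) it tends to infinity with $M^2+\Delta^2$, uniformly for bounded $\mu$ and $T$. Its minimum is therefore a continuous function of $(\mu,T)$.

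The upper bound (22) is also continuous, and it holds at every temperature. On the segment $T=0$, $0.998m\le\mu\le\mu_c$ it is strictly below the homogeneous minimum. Hence it stays below that minimum in a neighborhood of the segment. This neighborhood contains points with $T>0$ and points with $\mu>\mu_c$, which completes the proof of (A).

**One-dimensional modulations.** Let $\Delta=0$, let $\sigma$ depend only on $x_1$, and put $M^2=\overline{\sigma^2}$. Let ${\cal N}_\sigma(E)$ be the number of states per unit area with $|H|\le E$. Appendix C shows that

$$
{\cal N}_\sigma(E)\ge\frac{(E^2-M^2)_+}{\pi}={\cal N}_M(E)\qquad\text{for all }E>0 .\tag{31}
$$

Insert ${\rm Tr}\,e^{-tH^2}=\int_0^\infty2tE\,e^{-tE^2}{\cal N}_\sigma(E)\,dE$ in (10), and integrate the medium term of (9) by parts. This gives

$$
\Omega[\sigma,0]-\Omega(M,0)=\frac14\int_0^\infty dE\,\big[{\cal N}_\sigma(E)-{\cal N}_M(E)\big]\Big[\tanh\frac{E+\mu}{2T}+\tanh\frac{E-\mu}{2T}\Big]\ge0 .\tag{32}
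$$

The $t$ and $E$ integrations may be exchanged because the integrand is nonnegative. This proves (B) for both signs of $g_1$, including $T=0$. In particular, a search restricted to one-dimensional modulations cannot detect the inhomogeneous phase of the GN model.

**Large chemical potential.** Write $r_s=a+sb$ in (13), so that $b=(r_+-r_-)/2\ge0$. Let primes denote values at $p'$. Summing over $s$ and $s'$ gives

$$
D(q)=T\sum_n\int_p\big[(a-a')^2+b^2+b'^2+2bb'\cos\theta\big].\tag{33}
$$

The integrand is nonnegative everywhere. For $\vec q\ne0$ the half-planes $\vec p\cdot\vec q\ge0$ and $\vec p\,'\cdot\vec q\le0$ are disjoint, and $\cos\theta\ge0$ on both. Keep only $b^2$ on the first half-plane and only $b'^2$ on the second. Since $b$ is radial, we get

$$
D(q)\ge T\sum_n\int_pb^2 ,
$$

which also holds at $\vec q=0$.

Put $Q=\omega_n^2+S_0^2+p^2$, so that $r_\pm=(Q\mp2\mu p)^{-1/2}$. The inequality $(1-x)^{-1/2}-(1+x)^{-1/2}\ge x$ for $0\le x<1$ gives $b\ge\mu p\,Q^{-3/2}$. Therefore

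$$
D(q)\ge T\sum_n\frac{\mu^2}{8\pi(\omega_n^2+S_0^2)}=\frac{\mu^2}{16\pi S_0}\tanh\frac{S_0}{2T}.
$$

By (15), the constant configuration $(0,\Delta_0)$ is the global minimum whenever $\mu>0$ and

$$
\frac1{g_2}-\frac1{g_1}<\frac{\mu^2}{8S_0}\tanh\frac{S_0}{2T}.\tag{34}
$$

If $1/g_2\le1/g_1$, that is $G_2\ge G_1$, this holds at all $\mu>0$ and all $T$.

For arbitrary couplings, either $\Delta_0<\mu$, or $f(\Delta_0)=0$ and (7) gives $S_0\le\mu+1/|g_2|$. In both cases $\mu\le S_0\le\sqrt2\,\mu+1/|g_2|$. So the right-hand side of (34) tends to infinity as $\mu\to\infty$ at fixed $T$. Also, for $T>0$ Eq. (6) gives $f(0)=-\mu\ln(\mu/T)+O(\mu)$, so $\Delta_0>0$ at large $\mu$. Together with Sec. IV C, this proves (C).

The threshold is simple at $T=0$ and $g_2>0$. There (8) implies $S_0<\frac54\mu$, because ${\rm artanh}\frac45=\ln3<\frac54$. It therefore suffices that

$$
\mu\ge10\Big(\frac1{g_2}-\frac1{g_1}\Big).\tag{35}
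$$

## VI. Summary and conclusions

We have studied the renormalized large-$N$ TDP of the model (1) on all static periodic condensates.

**The case $g_1<0$ with weak pairing.** For $0<g_2\le0.4|g_1|$, the direct transition from the vacuum to the homogeneous superconductor found in Ref. [3] does not occur at $T=0$. An inhomogeneous phase covers the transition point and extends to $T>0$. The pure GN model has such a phase too, with the cutoff removed. It is caused by bags holding $2N$ fermions at an energy below $0.998m$ per fermion. In the GN model it requires modulation in both spatial directions.

**The case of large $\mu$, or of $g_1>0$ and small $\mu$.** Here the superconductivity found in Ref. [3] holds against all static periodic competitors, of any shape and amplitude. Sufficient conditions are (34), together with $\Delta_0>0$, at any temperature, and $0<\mu\le1/(8g_1)$ at $T=0$. For $G_2\ge G_1$ a homogeneous state is the global minimum at all $\mu>0$ and $T$.

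The constants in these statements are bounds and are not claimed to be sharp. We have not determined the optimal lattice, the exact boundaries of the inhomogeneous phase, or whether Cooper pairing coexists with the crystal. The effect of $1/N$ corrections also remains open.

## Appendix A: Properties of the renormalized TDP

**Existence of the limit and Eq. (11).** By (3), $U={\cal H}^2-B$ is bounded. Since $B$ is translation invariant and does not act on the $\tau$ indices, $Y$ does not contribute to ${\rm Tr}(Ue^{-tB})$. Thus

$$
{\rm Tr}\,e^{-t{\cal H}^2}=\Big[1-t\big(\overline{\sigma^2}+\overline{|\Delta|^2}-d^2\big)\Big]{\rm Tr}\,e^{-tB}+\rho(t),\qquad
\rho(t)=t\int_0^1d\lambda\,{\rm Tr}\,U\big(e^{-tB}-e^{-t(B+\lambda U)}\big).\tag{A1}
$$

Convexity of ${\rm Tr}\,e^{-t(B+\lambda U)}$ in $\lambda$ and Duhamel's formula give

$$
0\le\rho(t)\le\tfrac12t^2\|U\|^2e^{t\|U\|}\,{\rm Tr}\,e^{-tB}=O(t)\qquad(t\to0).
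$$

So the contribution of $\rho$ to (5) has a finite limit. At each frequency it is determined by

$$
\int_0^\infty\frac{dt}te^{-t\omega_n^2}\rho(t)=\int_0^1d\lambda\,{\rm Tr}\,U\big[A_n^{-1}-(A_n+\lambda U)^{-1}\big]={\rm Tr}\,[K_n-\ln(1+K_n)] .
$$

The remaining terms of (5) are

$$
F^{reg}(d)+\big(\overline{\sigma^2}+\overline{|\Delta|^2}-d^2\big)\frac{\partial F^{reg}}{\partial d^2}-\frac{\kappa}{2\pi}\overline{\sigma^2},
$$

where $F^{reg}(d)$ is (5) at the constant fields $(0,d)$. Since ${\rm Tr}\,e^{-tB}=2/(\pi t)+O(1)$, their field-dependent divergence is cancelled by the term $\Lambda/2\pi^{3/2}$ in the couplings. This proves (11).

**Temperature dependence.** Poisson summation gives

$$
T\sum_ne^{-t\omega_n^2}=(4\pi t)^{-1/2}\sum_l(-1)^le^{-l^2/4tT^2}.
$$

The terms with $l\ne0$ need no cutoff and add up to $-\frac T2{\rm Tr}\ln(1+e^{-|{\cal H}|/T})$ in the TDP. For constant fields this is the thermal term of Ref. [3]. It remains to consider $T=0$.

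**Constant fields.** Apart from the terms $M^2/2\pi g_1+\Delta^2/2\pi g_2$, the difference $\Omega(M,\Delta)-\Omega(0,0)$ equals

$$
\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\int_p\Big\{\sum_\pm\big[e^{-t({\cal E}^\pm)^2}-e^{-t(p\pm\mu)^2}\big]+2t(M^2+\Delta^2)e^{-tp^2}\Big\}.
$$

At small $t$ the expression in braces is $O(t^2e^{-tp^2/2})$, and the double integral converges absolutely. Integrating over $t$ first gives

$$
-\int_p\Big[\sum_\pm\big({\cal E}^\pm-|p\pm\mu|\big)-\frac{M^2+\Delta^2}{p}\Big],
$$

which is exactly the subtraction made in Ref. [3].

**Fields with $\Delta=0$.** Conjugating the lower block of (2) by $\gamma^0$ shows that ${\cal H}$ is unitarily equivalent to $(H-\mu)\oplus(H+\mu)$. At $\mu=0$ this gives (10). At general $\mu$ the last term of (5) is $\frac14\sum_\pm{\rm Tr}\,J(H\pm\mu)$, where

$$
J(E)=\frac1{2\sqrt\pi}\int_{\Lambda^{-2}}^\infty\frac{dt}{t^{3/2}}e^{-tE^2},\qquad J''(E)=-2\delta(E)+\frac{2}{\sqrt\pi\,\Lambda}e^{-E^2/\Lambda^2}.
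$$

Hence

$$
\sum_\pm J(E\pm\mu)-2J(E)=-2(\mu-|E|)_++\frac2{\sqrt\pi\,\Lambda}\int_0^\mu d\nu\,(\mu-\nu)\sum_\pm e^{-(E\pm\nu)^2/\Lambda^2}.
$$

By (A1) with $t=\Lambda^{-2}$, the field-dependent part of the trace of the last term is $O(1/\Lambda)$. The first term contributes $-\frac12{\rm Tr}\,(\mu-|H|)_+$ to the TDP. Adding the thermal term gives (9).

## Appendix B: A determinant inequality

Write ${\cal H}={\cal H}_d+W$, where ${\cal H}_d=\tau_3(\vec\alpha\cdot\vec p-\mu)+d\tau_1$ and $W=\gamma^0\sigma+\hat\Delta-d\tau_1$. Then ${\cal H}_d^2=B$. Fix a frequency $\omega\ne0$ and drop the index $n$.

First suppose that ${\cal H}_d$ and $W$ are finite Hermitian matrices, and put $Z=A^{-1/4}({\cal H}_d+W+i\omega)A^{-1/4}$. Then $\det(1+K)=\det Z^\dagger Z$. The inequality $\ln x\le x-1$ gives

$$
{\rm tr}\ln(1+K)\le{\rm tr}\,(Z^\dagger Z-1)=2\,{\rm tr}\,(A^{-1}{\cal H}_dW)+{\rm tr}\,(A^{-1/2}WA^{-1/2}W).
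$$

On the other hand, ${\rm tr}\,K=2\,{\rm tr}(A^{-1}{\cal H}_dW)+{\rm tr}(A^{-1}W^2)$. Subtracting, with $|X|^2=X^\dagger X$, we obtain

$$
{\rm tr}\,[K-\ln(1+K)]\ge\frac12\,{\rm tr}\,\big|[A^{-1/2},W]\big|^2 .\tag{B1}
$$

Now consider the actual operators at a fixed Bloch momentum. Let $P$ project on finitely many plane waves, so that $P$ commutes with ${\cal H}_d$. Apply (B1) with $W$ replaced by $PWP$. The corresponding $K$ is

$$
PA^{-1/2}\big(\{{\cal H}_d,W\}+WPW\big)A^{-1/2}P .
$$

The anticommutator equals $U-W^2$ and is bounded, and ${\rm tr}\,A^{-2}<\infty$. So this operator converges to $K$ in the Hilbert–Schmidt norm as $P\to1$. Since $1+K$ is positive and invertible, the left-hand side of (B1) converges, while the right-hand side increases to its limit. Integration over the Brillouin zone then gives

$$
{\cal R}\ge\frac T8\sum_n{\rm Tr}\,\big|[A_n^{-1/2},\gamma^0\sigma]\big|^2+\frac T8\sum_n{\rm Tr}\,\big|[A_n^{-1/2},\hat\Delta]\big|^2 .\tag{B2}
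$$

The cross terms vanish under the trace over the $\tau$ indices.

In momentum space $A_n^{-1/2}=\sum_sr_s(p)P_s(\vec p)$, where $P_s=\frac12(1+s\,\vec\alpha\cdot\vec p/p)$. The trace over spinor and $\tau$ indices is

$$
{\rm tr}\,\big[P_s(\vec p)\gamma^0P_{s'}(\vec p\,')\gamma^0\big]=2(1-ss'\cos\theta).
$$

So the first term of (B2) equals $\sum_{\vec q}D(q)|\sigma_{\vec q}|^2$, with $D(q)$ given by (13).

If (15) holds, any minimizer has $\sigma=0$ by (14), and the second term of (B2) must vanish. The matrix $A_n^{-1/2}(\vec p)$ is positive and decays at infinity, so it is not invariant under any nonzero shift of $\vec p$. Therefore $\Delta$ is constant, and then $|\Delta|=\Delta_0$.

## Appendix C: Counting states for one-dimensional modulations

For $\sigma=\sigma(x_1)$ we have $h[\sigma]=h_1+s_1p_2$, where $h_1=is_2\partial_1+s_3\sigma$ is a periodic Zakharov–Shabat operator. Since $s_1$ anticommutes with $h_1$, the spectrum of $h_1$ is symmetric and $h^2=h_1^2+p_2^2$.

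We use the following known properties of the quasimomentum $k(z)$ of $h_1$ [16]. It is analytic in the upper half-plane and continuous up to the real axis. On the real axis, ${\rm Re}\,k/\pi$ is the integrated density of states per unit length, and $\ell={\rm Im}\,k\ge0$. Moreover,

$$
k(z)=z+\frac1\pi\int_{-\infty}^\infty\frac{\ell(\lambda)\,d\lambda}{\lambda-z},\qquad\frac1\pi\int_{-\infty}^\infty\ell(\lambda)\,d\lambda=\frac12\overline{\sigma^2}.\tag{C1}
$$

In our case $\ell$ is even and ${\rm Re}\,k$ is odd.

Count both blocks of $H$ and both signs of the energy, and put $p_2=E\sin\vartheta$. This gives

$$
{\cal N}_\sigma(E)=\frac2{\pi^2}\,{\rm Re}\int_{-\pi/2}^{\pi/2}k(E\cos\vartheta)\,E\cos\vartheta\,d\vartheta .
$$

Give $E$ a small positive imaginary part, insert (C1), and use

$$
\int_{-\pi/2}^{\pi/2}\frac{E^2\cos^2\vartheta\,d\vartheta}{\lambda^2-E^2\cos^2\vartheta}=\pi\Big(\frac{\lambda}{\sqrt{\lambda^2-E^2}}-1\Big),\qquad\lambda>0 .
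$$

Returning to real $E$ and taking the real part, we find

$$
{\cal N}_\sigma(E)=\frac{E^2-\overline{\sigma^2}}{\pi}+\frac4{\pi^2}\int_E^\infty\frac{\lambda\,\ell(\lambda)\,d\lambda}{\sqrt{\lambda^2-E^2}} .\tag{C2}
$$

Both the last integral and ${\cal N}_\sigma(E)$ itself are nonnegative, which proves (31).
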